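\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\js}{\langle v_*\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Id}{\operatorname{Id}}

\title{On the Fisher information for the quantum Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the spatially homogeneous Landau--Coulomb equation for fermions and for bosons. For classical particles the Fisher information is non-increasing, and Golding and Henderson recently recorded as open whether the Landau--Fermi--Dirac equation has an analogous functional. We prove that it does not. For every non-zero quantum parameter, the only Lyapunov functionals with a smooth density depending on $v$, $f$ and $\nabla f$ are combinations of the entropy and the conserved quantities. The usual relative Fisher informations are not monotone either. Monotonicity is restored, however, by adding a fractional power of the relative entropy, provided the quantum parameter is small in terms of the datum. This gives global smooth solutions of the bosonic equation for data arbitrarily far from equilibrium.
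\end{abstract}

\tableofcontents

\section{Introduction}

We study the spatially homogeneous quantum Landau equation, which describes Coulomb collisions in a gas of identical fermions or bosons. The density $f=f(t,v)\ge0$, $v\in\R^3$, solves
\begin{equation}\label{eq:main}
\partial_tf=Q(f):=\nabla\cdot\int_{\R^3}A(v-v_*)\big(m_*\nabla f-m\,(\nabla f)_*\big)\ud v_*,\qquad m:=f(1+\eps f),
\end{equation}
where a star denotes evaluation at $v_*$ and
\[
A(z):=\frac{\Pi(z)}{|z|},\qquad \Pi(z):=\Id-\frac{z\otimes z}{|z|^2}.
\]
With $b:=\nabla\cdot A=-2z/|z|^3$ we can also write $Q(f)=\nabla\cdot\big((A*m)\nabla f-m\,(b*f)\big)$. For $\eps<0$ this is the Landau--Fermi--Dirac equation, and the constraint $1+\eps f\ge0$ is Pauli's principle. The case $\eps>0$ describes bosons, and $\eps=0$ is the classical Landau equation.

It is convenient to use the variables
\begin{equation}\label{eq:gh}
g:=\frac{f}{1+\eps f},\qquad h:=\log g,\qquad\text{so that}\qquad \nabla f=m\nabla h,\qquad m=\frac{g}{(1-\eps g)^2}.
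\end{equation}
The weak form of the collision operator is then $\int\psi\,Q(f)=-\cE_f(\psi,h)$, where
\[
\cE_f(\psi,\varphi):=\frac12\iint m\,m_*\,A(v-v_*)\big(\nabla\psi-(\nabla\psi)_*\big)\cdot\big(\nabla\varphi-(\nabla\varphi)_*\big)\ud v\ud v_* .
\]
This form vanishes if $\psi$ is a \emph{collision invariant}, that is, a linear combination of $1$, $v_1$, $v_2$, $v_3$ and $|v|^2$. Hence mass, momentum and energy are conserved. The entropy and its dissipation are
\[
\cH(f):=\int\sigma(f)\ud v,\quad \sigma(f):=\int_0^f\log\frac{s}{1+\eps s}\ud s,\qquad D(f):=\cE_f(h,h).
\]
By an \emph{equilibrium} we mean a density $E$ whose variable $h$ has the form
\[
h_E(v)=\mu-\frac\beta2|v-u|^2,\qquad \beta>0,\quad u\in\R^3,\quad \eps e^{\mu}<1 .
\]

For $\eps=0$, Guillen and Silvestre \cite{GS} proved that the Fisher information
\[
I(f):=\int_{\R^3}\frac{|\nabla f|^2}{f}\ud v
\]
is non-increasing, and deduced that solutions do not blow up. In \cite[Section 1.1.1]{GH}, Golding and Henderson record as open whether the Landau--Fermi--Dirac equation has an analogous monotone functional. There are many candidates, since $\nabla\log f$ may be replaced by $\nabla h$, the weight $f$ by $m$ or $g$, and lower order terms may be added.

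In this paper we show that none of them works. Theorem \ref{thm:only} classifies all Lyapunov functionals of first order, and Theorem \ref{thm:increase} treats the relative Fisher informations. The obstruction is that a monotone functional has to be critical at every equilibrium. The derivative of the Fisher information therefore contains a term which is linear in the distance to equilibrium, whereas the dissipation is quadratic. In Theorem \ref{thm:Lambda} we compensate this term by a power of the relative entropy smaller than $\frac12$. The resulting functional yields global regularity for bosons, for which there is no exclusion principle to bound $f$.

\subsection{Summary of previous results}

McKean proved that the entropy is the only Lyapunov functional without derivatives for Kac's model \cite{McK63}, and later that the Fisher information decreases for this model \cite{McK66}. The monotonicity of $I$ is now known for the classical Landau equation \cite{Vi00,GS} and for a large class of Boltzmann kernels \cite{ISV}. Its dissipation was studied by Ji \cite{Ji}.

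For classical mixtures, Junn\'e, Winter and Yolda\c{s} \cite{JWY} found a monotone weighted Fisher information in a range of potentials, and a counterexample outside this range. Two techniques that we use appear there: a candidate functional is tested on the equilibria, and a non-monotone Fisher information is corrected with the relative entropy. Duong and He \cite{DH} describe the gradient structure of quantum mixtures, and prove decay of the Fisher information for classical statistics.

For fermions, well-posedness and convergence to equilibrium are known for hard and moderately soft potentials \cite{Ba,ABL,ABDL22}. Relative Fisher informations enter that theory as lower bounds for $D$, see \cite{ABDL21,De}. In the Coulomb case, global smooth solutions were constructed by Golding, Gualdani and Zamponi \cite{GGZ}, and in the inhomogeneous setting by Golding and Henderson \cite{GH}. Both works rely on the bound $f\le|\eps|^{-1}$.

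For bosons this bound is absent, and solutions of the related Nordheim equation can blow up in finite time \cite{EV}. We know of no published global regularity result for \eqref{eq:main} with $\eps>0$ and data far from equilibrium.

\subsection{Main results}

Any smooth function of $(v,f,\nabla f)$, defined for $f>0$ and $1+\eps f>0$, is a smooth function of $(v,h,\nabla h)$ with $h$ in the interval $J:=\{h\in\R:\eps e^h<1\}$.

\begin{definition}[First order Lyapunov functionals]\label{def:L}
Let $\Phi=\Phi(v,h,p)$ be smooth on $\R^3\times J\times\R^3$. The functional $\Psi(f)=\int\Phi(v,h,\nabla h)\ud v$ has the variational derivative
\[
\Psi'(f):=\frac1m\Big(\partial_h\Phi(v,h,\nabla h)-\nabla\cdot\big[\nabla_p\Phi(v,h,\nabla h)\big]\Big).
\]
We assume that $\nabla\Psi'(E)$ grows at most polynomially for each equilibrium $E$. We call $\Psi$ a Lyapunov functional if
\begin{equation}\label{eq:L}
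\int\Psi'(f)\,Q(f)\ud v\le0
\end{equation}
for every smooth $f>0$ with $1+\eps f>0$ that coincides with an equilibrium outside a compact set.
\end{definition}

The left side of \eqref{eq:L} is the derivative of $\Psi$ in the direction of the flow. No convexity, symmetry or homogeneity of $\Phi$ is assumed.

\begin{theorem}[The entropy is the only Lyapunov functional of first order]\label{thm:only}
Let $\eps\ne0$, and let $\Psi$ be a Lyapunov functional in the sense of Definition \ref{def:L}. Then there are a constant $\lambda\ge0$ and a collision invariant $\psi_0$ such that
\[
\Psi'(f)=\lambda h+\psi_0\qquad\text{for all }f.
\]
That is, $\Psi$ has the same variational derivative as $\lambda\cH(f)+\int\psi_0f$.
\end{theorem}

We prove this in Section \ref{sec:class}. The statement is false for $\eps=0$, by \cite{GS}.

Relative Fisher informations are not covered by Theorem \ref{thm:only}, because they involve the equilibrium $E_f$ with the mass, momentum and energy of $f$. The next theorem deals with them. It also gives actual solutions along which the standard candidates increase.

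\begin{theorem}[Non-monotonicity of the Fisher informations]\label{thm:increase}
Let $\eps\neq0$, and let $\Psi$ be one of the functionals
\[
I(f),\qquad \int W|\nabla h|^2\ud v,\qquad \int W|\nabla h-\nabla h_{E_f}|^2\ud v,\qquad\text{where } W\in\{f,m,g\}.
\]
Then there is a positive $f^\circ\in\cS(\R^3)$ with $\inf(1+\eps f^\circ)>0$, for which $E_{f^\circ}$ exists, such that the solution of \eqref{eq:main} with datum $f^\circ$ satisfies
\[
\liminf_{t\downarrow0}\frac{\Psi(f(t))-\Psi(f^\circ)}{t}>0 .
\]
\end{theorem}

The counterexamples are constructed in Section \ref{sec:counter}.

For the positive result we normalize the datum by
\begin{equation}\label{eq:norm}
\int f^\circ\ud v=1,\qquad\int vf^\circ\ud v=0,\qquad\int|v|^2f^\circ\ud v=3,
\end{equation}
and we write $\cH(f|E):=\int\big(\sigma(f)-\sigma(E)-h_E\,(f-E)\big)\ge0$ for the relative entropy.

\begin{theorem}[A new Lyapunov functional and global well-posedness]\label{thm:Lambda}
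Let $f^\circ\in\cS(\R^3)$ be non-negative and satisfy \eqref{eq:norm}. There is $\eps_0>0$, depending on $f^\circ$, such that for $|\eps|\le\eps_0$ equation \eqref{eq:main} has a unique non-negative solution $f\in C^\infty([0,\infty);\cS(\R^3))$ with datum $f^\circ$. Let $E=E_{f^\circ}$. For every $\theta\in(0,\frac12)$ there is $R>0$, independent of $\eps$, such that
\begin{equation}\label{eq:Lambda}
\Lambda(f):=I\Big(\frac f{1+\eps f}\Big)+R\,|\eps|\,\cH(f|E)^\theta
\end{equation}
is non-increasing in time. Moreover, for every $k$, each Schwartz seminorm of $f(t)-E$ is bounded by $C(1+t)^{-k}$, with $C$ independent of $\eps$.
\end{theorem}

The proof occupies Section \ref{sec:semi}. The exponent cannot exceed $\frac12$, see Remark \ref{rem:sharp}.

The datum in Theorem \ref{thm:Lambda} need not be radial or close to an equilibrium, but the quantum parameter has to be small in terms of it. We make no claim about bosons with large $\eps$. Likewise, Theorem \ref{thm:only} says nothing about nonlocal functionals or functionals involving second derivatives.

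\subsection{Preliminaries and structure of the paper}

We write $\jv=(1+|v|^2)^{1/2}$, $\|F\|_{s,N}:=\|\jv^NF\|_{H^s}$ and $M_\ell:=\int\jv^\ell f$. We use the standard interpolation inequality
\begin{equation}\label{eq:interp}
\|F\|_{\vartheta s,\,(1-\vartheta)N_0+\vartheta N_1}\le C\|F\|_{0,N_0}^{1-\vartheta}\|F\|_{s,N_1}^{\vartheta},\qquad 0\le\vartheta\le1 .
\end{equation}
For $F\ge0$, Taylor's formula gives the first of the inequalities
\begin{equation}\label{eq:Glaeser}
|\nabla F|^2\le2\|\nabla^2F\|_\infty F,\qquad |\nabla F|^2\le C\jv^{-8}F\,\max_{j\le2}\|\jv^8\nabla^jF\|_\infty ,
\end{equation}
and the second follows by localizing to unit balls. In particular, $I$ and $D$ are finite for non-negative Schwartz functions with $\inf(1+\eps f)>0$. Their integrands are set to zero where a density vanishes.

If $F\ge0$, $\int F\ge c_1>0$ and $\|F\|_{0,4}\le C_1$, then
\begin{equation}\label{eq:ell}
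A*F\ge c\,\jv^{-3}\Id,\qquad c=c(c_1,C_1)>0.
\end{equation}
Indeed, for a unit vector $e$ we have $A(v-v_*)e\cdot e=\operatorname{dist}(v_*,v+\R e)^2|v-v_*|^{-3}$. Moreover, half of the mass of $F$ lies in a fixed ball and outside a cylinder of fixed radius around any given line.

An equilibrium is determined by its mass, momentum and energy, since $\sigma$ is strictly convex. The map from the coefficients of $h_E$ to these moments is a local diffeomorphism, because its Jacobian is the Gram matrix of $1,v,|v|^2$ in $L^2(m\ud v)$. In particular, under \eqref{eq:norm} the equilibrium $E_{f^\circ}$ exists for small $|\eps|$, and its parameters converge to those of the standard Gaussian $\cM$ as $\eps\to0$.

\begin{lemma}[Local well-posedness]\label{lem:local}
Let $\eps\in\R$, and let $0\le f^\circ\in\cS(\R^3)$ have positive mass and satisfy $\inf(1+\eps f^\circ)>0$. Then \eqref{eq:main} has a unique non-negative solution $f\in C^\infty([0,T];\cS(\R^3))$ with $\inf(1+\eps f)>0$. The time $T>0$ depends only on $\eps$, the mass, an upper bound for $\|f^\circ\|_{2,4}$ and a lower bound for $1+\eps f^\circ$.
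\end{lemma}

Section \ref{sec:no} contains the proofs of Theorems \ref{thm:only} and \ref{thm:increase}. In Section \ref{sec:semi} we estimate the derivative of the Fisher information, derive bounds on the moments and the entropy, and prove Theorem \ref{thm:Lambda}. Lemma \ref{lem:local} is proved in Appendix \ref{sec:app}.

\section{Lyapunov functionals of first order}\label{sec:no}

\subsection{Necessary conditions at the equilibria}

Let $E$ be an equilibrium and $\varphi\in C_c^\infty(\R^3)$. For small $|s|$, let $f_s$ be the density with $h=h_E+s\varphi$. Since $h_E$ is a collision invariant,
\begin{equation}\label{eq:fs}
\int\Psi'(f_s)\,Q(f_s)=-s\,\cE_{f_s}\big(\Psi'(f_s),\varphi\big).
\end{equation}
The right side is smooth in $s$, because $f_s=E$ and $\Psi'(f_s)=\Psi'(E)$ outside the support of $\varphi$.

\begin{lemma}\label{lem:kernel}
Let $\psi$ be smooth with polynomially bounded gradient. If $\cE_E(\psi,\varphi)=0$ for all $\varphi\in C_c^\infty$, then $\psi$ is a collision invariant.
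\end{lemma}

\begin{proof}
Take $\varphi=\chi(\cdot/n)\psi$ with a smooth cutoff $\chi$, and let $n\to\infty$. The Gaussian decay of $E$ gives $\cE_E(\psi,\psi)=0$. Hence $\nabla\psi(v)-\nabla\psi(v_*)$ is always parallel to $v-v_*$. Letting $v_*\to v$, we see that every vector is an eigenvector of $\nabla^2\psi(v)$. So $\nabla^2\psi=c(v)\Id$, and the symmetry of third derivatives forces $c$ to be constant.
\end{proof}

\begin{lemma}[Criticality and convexity]\label{lem:nec}
Let $\Psi$ be a Lyapunov functional. Then $\Psi'(E)$ is a collision invariant for every equilibrium $E$, and $\Phi$ is convex in $p$.
\end{lemma}

\begin{proof}
By \eqref{eq:L}, the expression \eqref{eq:fs} is non-positive for both signs of $s$. Thus $\cE_E(\Psi'(E),\varphi)=0$, and the first claim follows from Lemma \ref{lem:kernel}.

We may now subtract $\Psi'(E)$ from $\Psi'(f_s)$ in \eqref{eq:fs}. The term of order $s^2$ then gives
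\[
0\le\cE_E(L\varphi,\varphi)=\int m\,\nabla L\varphi\cdot(A*m)\nabla\varphi-\int m\,\nabla L\varphi\cdot A*(m\nabla\varphi),
\]
where $L\varphi:=\partial_s\Psi'(f_s)|_{s=0}$. The operator $L$ is a differential operator with principal part $-m^{-1}\nabla_p^2\Phi:\nabla^2$, evaluated along $E$.

Choose $\varphi=\chi(v)\cos(n\,e\cdot v)$ with $\chi\in C^\infty_c$ and $|e|=1$. Then
\[
\nabla\varphi=-n\chi\sin(n\,e\cdot v)\,e+O(1),\qquad m\nabla L\varphi=-n^3(\nabla_p^2\Phi\,e\cdot e)\,\chi\sin(n\,e\cdot v)\,e+O(n^2).
\]
By the Riemann--Lebesgue lemma, $n^{-1}A*(m\nabla\varphi)$ tends to zero pointwise and boundedly. Dividing by $n^4$ and letting $n\to\infty$, we obtain
\[
\int\chi^2\,(\nabla_p^2\Phi\,e\cdot e)\,\big((A*m)e\cdot e\big)\ud v\ge0 .
\]
Since $A*m$ is positive definite, $\nabla_p^2\Phi(v,h_E(v),\nabla h_E(v))\ge0$ for all $v$.

Finally, given $(v,h,p)$, the function
\begin{equation}\label{eq:jet}
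v'\mapsto h+p\cdot(v'-v)-\frac\beta2|v'-v|^2
\end{equation}
has maximum $h+|p|^2/(2\beta)$. It therefore defines an equilibrium for all large $\beta$, and so $\nabla_p^2\Phi\ge0$ everywhere.
\end{proof}

\subsection{Classification}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{thm:only}]
We regard $m=e^h(1-\eps e^h)^{-2}$ as a function of $h$. Since $\nabla^2h_E=-\beta\Id$, we have $\Psi'(E)=(U+\beta V)(v,h_E,\nabla h_E)$, where
\[
U:=\frac{\partial_h\Phi-p\cdot\nabla_p\partial_h\Phi-\nabla_v\cdot\nabla_p\Phi}{m},\qquad V:=\frac{\Delta_p\Phi}{m}.
\]

\medskip\noindent\textbf{Step 1.} We turn criticality into differential equations. For a unit vector $e$, set
\[
X:=e\cdot\nabla_v+(e\cdot p)\,\partial_h,\qquad P:=e\cdot\nabla_p,\qquad Z:=\partial_h .
\]
Then $PX-XP=Z$, and $Z$ commutes with $X$ and $P$. Along an equilibrium, differentiation in the direction $e$ acts on functions of $(v,h,p)$ as $X-\beta P$.

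By Lemma \ref{lem:nec}, $\Psi'(E)$ is a quadratic polynomial. Using the equilibria \eqref{eq:jet}, we find that
\[
(X-\beta P)^3(U+\beta V)=0
\]
at each point $(v,h,p)$ for all large $\beta$. We have
\[
(X-\beta P)^3=X^3-3\beta(X^2P+XZ)+3\beta^2(XP^2+PZ)-\beta^3P^3,
\]
so the coefficients of $\beta^4$, $\beta^0$ and $\beta^1$ give, for every $e$,
\begin{equation}\label{eq:three}
P^3V=0,\qquad X^3U=0,\qquad X^3V=3(X^2P+XZ)U .
\end{equation}

\medskip\noindent\textbf{Step 2.} We show that $\Phi$ is a polynomial in $p$. Fix $(v,h)$. By the first identity in \eqref{eq:three}, $\Delta_p\Phi$ is a polynomial of degree at most two. Each $\partial_{p_i}\partial_{p_j}\Phi$ thus has a constant Laplacian, and by convexity its modulus is at most $\Delta_p\Phi$. By Liouville's theorem it is a polynomial of degree at most two. Hence $\Phi=\sum_{j=0}^4\Phi_j$, where $\Phi_j$ is a homogeneous polynomial of degree $j$ in $p$ with coefficients smooth in $(v,h)$.

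\medskip\noindent\textbf{Step 3.} We show that $\Phi$ is affine in $p$. Suppose that the largest $n$ with $\Phi_n\not\equiv0$ satisfies $n\ge2$. Then $U$ and $V$ have degrees at most $n$ and $n-2$, and their parts of these degrees are
\[
\bar U=(1-n)\,m^{-1}Z\Phi_n,\qquad \bar V=m^{-1}\Delta_p\Phi_n .
\]
The terms of degree $n+3$ in the second identity of \eqref{eq:three} give $Z^3\bar U=0$. The terms of degree $n+1$ in the third give
\[
(e\cdot p)^3Z^3\bar V=3(e\cdot p)^2Z^2P\bar U+3(e\cdot p)Z^2\bar U,
\]
whence $Z^4\bar V=0$. So $\bar U$ and $\bar V$ are polynomials in $h$. On the other hand,
\begin{equation}\label{eq:key}
\frac{\Delta_p\bar U}{1-n}=\frac{Z(m\bar V)}{m}=Z\bar V+\bar V+\frac{2\eps e^h}{1-\eps e^h}\,\bar V .
\end{equation}
For fixed $(v,p)$, the last term is therefore a polynomial in $h$. It tends to zero as $h\to-\infty$, so it vanishes. As $\eps\ne0$, we conclude that $\bar V=0$.

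Thus $\Phi_n$ is harmonic in $p$. It is also convex, being the limit of $\tau^{-n}\Phi(v,h,\tau p)$ as $\tau\to\infty$. Hence $\nabla_p^2\Phi_n=0$, which contradicts $n\ge2$.

\medskip\noindent\textbf{Step 4.} Since $\Phi$ is affine in $p$, we have $V=0$, the function $U$ does not depend on $p$, and $\Psi'(f)=U(v,h)$ for all $f$. The third identity in \eqref{eq:three} reads
\[
e\cdot\nabla_vZU+(e\cdot p)Z^2U=0\qquad\text{for all }e,p.
\]
So $ZU$ is a constant $\lambda$, and $U=\lambda h+\psi_0(v)$. The function $\psi_0=\Psi'(E)-\lambda h_E$ is a collision invariant. Finally, \eqref{eq:L} now says that $\lambda D(f)\ge0$, so $\lambda\ge0$.
\end{proof}

\begin{remark}
The assumption $\eps\neq0$ is used only in \eqref{eq:key}. For $\eps=0$ that identity admits $\Phi=e^h|p|^2$, which is the Fisher information. The Coulomb singularity plays no role, and the same proof applies to $A(z)=|z|^{\gamma+2}\Pi(z)$ for all $\gamma\in[-3,1]$.
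\end{remark}

\subsection{Non-monotonicity of the Fisher informations: counterexamples}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:increase}]
\textbf{Step 1.} We reduce the claim to the sign of a derivative. The equilibrium $E_f$ is constant along a solution. Once it is frozen, each functional in the theorem has the form
\[
\Psi(f)=I(f)+\int\Theta(v,f,\nabla f)\ud v,
\]
where $\Theta$ is a polynomial in $(v,\nabla f)$ with coefficients smooth in $f$ on $\{1+\eps f>0\}$, and $\Theta(v,0,0)=0$. The last integral is differentiable along the solutions of Lemma \ref{lem:local}.

Suppose that $\xi=\nabla\log f^\circ$ and its derivatives grow at most polynomially. We have
\[
I(f(t))\ge\int\big(2\xi\cdot\nabla f(t)-|\xi|^2f(t)\big)\ud v,
\]
with equality at $t=0$, and the right side is differentiable in $t$. So the lower limit in the theorem is at least $\int\Psi'(f^\circ)Q(f^\circ)$, where $\Psi'$ is computed with $E_{f^\circ}$ frozen. It suffices to make this integral positive.

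For $I(f)$ and $\int W|\nabla h|^2$ the variational derivative depends on $\nabla^2h$. By Theorem \ref{thm:only}, inequality \eqref{eq:L} fails for some $f^\circ$, and this $f^\circ$ is as required.

\medskip\noindent\textbf{Step 2.} We turn to the relative functionals. For a reference equilibrium with parameters $(\beta_0,u_0)$, put $q=\nabla h+\beta_0(v-u_0)$. The functional $\int W|q|^2$ has the variational derivative
\begin{equation}\label{eq:relvar}
\frac{\partial_hW}{m}\big(|q|^2-2q\cdot\nabla h\big)-\frac{2W}{m}\nabla\cdot q .
\end{equation}
The coefficients $W/m$ and $\partial_hW/m$ are smooth functions of $f$, equal to $1$ at $f=0$.

Fix an equilibrium $E$ with $h_E=\mu-\beta|v|^2/2$. For a small $\tau>0$, take as reference the equilibrium with the same mass and momentum as $E$, and with second moment larger by $\tau$. It has $u_0=0$ and $\beta_0\ne\beta$. Call the corresponding functional $\Psi_0$. Then \eqref{eq:relvar} gives
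\[
\Psi_0'(E)=(\beta-\beta_0)\Big(6\,\frac Wm-(\beta+\beta_0)|v|^2\,\frac{\partial_hW}{m}\Big).
\]
For $W=f,m,g$, the pair $(W/m,\partial_hW/m)$ equals, respectively,
\[
(1-\eps g,\,1),\qquad(1,\,1+2\eps f),\qquad\big((1-\eps g)^2,\,(1-\eps g)^2\big).
\]
In each case $\Psi_0'(E)$ is a collision invariant plus a non-zero function vanishing at infinity. So it is not a collision invariant, and Lemma \ref{lem:kernel} provides $\varphi\in C_c^\infty$ with $\cE_E(\Psi_0'(E),\varphi)<0$.

Let $f_s$ be as in \eqref{eq:fs}. Let $E_s$ be the equilibrium with the mass and momentum of $f_s$, and with second moment larger by $\tau$. Let $\Psi_s$ be the functional relative to $E_s$. By \eqref{eq:fs} and continuity, we can fix a small $s>0$ such that
\begin{equation}\label{eq:pos}
\int\Psi_s'(f_s)\,Q(f_s)>0 .
\end{equation}

\medskip\noindent\textbf{Step 3.} We supply the missing energy by a small mass far away. Let $\cM_\beta$ be the centered Gaussian of mass one and variance $1/\beta$, let $|e|=1$, and set
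\[
F_n(v):=f_s(v)+\tau n^{-2}\cM_\beta(v-ne).
\]
The mass, momentum and energy of $F_n$ converge to those of $E_s$. Hence $E_{F_n}$ exists for large $n$, and its parameters converge to those of $E_s$. With $\Psi'$ given by \eqref{eq:relvar} for this reference equilibrium,
\[
\int\Psi'(F_n)\,Q(F_n)=-\int\Big(\big(A*m(F_n)\big)\nabla F_n-m(F_n)\,(b*F_n)\Big)\cdot\nabla\Psi'(F_n)\ud v .
\]
The two convolutions converge uniformly to those of $f_s$, since $F_n\to f_s$ in $L^1\cap L^\infty$. We split the integral into three regions.

On $\{|v|\le n/4\}$, the ratio $F_n/f_s-1$ and its derivatives are $O(e^{-cn^2})$. By dominated convergence, this region contributes the integral \eqref{eq:pos} in the limit.

On $\{|v-ne|\le n/4\}$, put $x=v-ne$. Here $F_n$ equals $\tau n^{-2}\cM_\beta(x)$ up to a relative error $O(e^{-cn^2})$, and the same holds for the derivatives of the ratio. So the flux is $O(n^{-2}\langle x\rangle\cM_\beta(x))$. Moreover $|q|\le Cn$, $|\nabla F_n|\le Cn^{-2}$, and the derivatives of $h$ of orders one to three are $O(\langle x\rangle)$. By \eqref{eq:relvar}, $|\nabla\Psi'(F_n)|\le Cn\langle x\rangle$. This region contributes $O(1/n)$.

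In the remaining region, $F_n\le Ce^{-c(n^2+|v|^2)}$, while the derivatives of $\log F_n$ are bounded by powers of $n+|v|$. Its contribution tends to zero.

Hence $f^\circ=F_n$ has the required property for large $n$.
\end{proof}

\section{The semi-classical regime}\label{sec:semi}

\subsection{Dissipation of the Fisher information}

We work with $I(g)$, because $g$ is a Maxwellian at equilibrium. We need the following inequality of Guillen and Silvestre \cite{GS}: for every smooth, positive and even function $G$ on $\mathbb S^2$,
\begin{equation}\label{eq:GS}
\int_{\mathbb S^2}G\,\big(|\nabla^2_{\mathbb S^2}\log G|^2+|\nabla_{\mathbb S^2}\log G|^2\big)\ge\frac{19}4\int_{\mathbb S^2}G\,|\nabla_{\mathbb S^2}\log G|^2 .
\end{equation}

\begin{proposition}[Evolution of the Fisher information]\label{prop:Fisher}
There are universal constants $c_0\in(0,\frac1{10}]$ and $C$ with the following property. Let $f\in C^\infty([0,T];\cS)$ be a non-negative solution of \eqref{eq:main} with $|\eps|f\le c_0$. Then, for $0\le s\le t\le T$, we have $\cH(f(s))-\cH(f(t))=\int_s^tD(f)$ and
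\begin{equation}\label{eq:Fisher}
I(g(t))-I(g(s))\le C|\eps|\int_s^t\|\nabla^2g\|_\infty\,\|g\|_1^{1/4}\,I(g)^{3/4}\,D(f)^{1/2}\ud t' .
\end{equation}
\end{proposition}

\begin{proof}
In Steps 1--3 we fix a smooth function $f$ with $0<f\le C\jv^{-8}$ and $|\eps|f\le2c_0$, such that the derivatives of $h$ of orders one to three are bounded. Put
\[
w:=(1-\eps g)^{-2},\qquad I'(g):=-2\Delta h-|\nabla h|^2 .
\]
Then $m=gw$ and $\mathrm df/\mathrm dg=w$. We estimate $\mathcal T:=\int I'(g)\,w^{-1}Q(f)$, which is the derivative of $I(g)$ in the direction of the flow.

\medskip\noindent\textbf{Step 1.} We write
\[
z=v-v_*,\quad r=|z|,\quad G=gg_*,\quad q=\nabla h-(\nabla h)_*,\quad j=A(z)q,\quad H=\nabla^2h .
\]
Note that $j$ is bounded and $|\nabla_vj|\le C/r$ near the diagonal. We have $Q(f)=\nabla\cdot\int Gww_*\,j\ud v_*$ and $g\nabla I'(g)=-2\nabla\cdot(gH)$. Two integrations by parts give
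\[
\mathcal T=-2\iint G\,w_*\,\nabla_vj:H+\iint G\,w_*\,I'(g)\,j\cdot\nabla\log w .
\]
We decompose $w_*H=H+(w_*-1)(H-H_*)+(w_*-1)H_*$. In the last piece we integrate by parts in $v$, on which $(w_*-1)H_*$ does not depend. This yields $\mathcal T=-2\mathcal T_0-2\mathcal T_1+\mathcal T_2$, where
\begin{align*}
\mathcal T_0&=\iint G\,\nabla_vj:H,\qquad \mathcal T_1=\iint G\,(w_*-1)\,\nabla_vj:(H-H_*),\\
\mathcal T_2&=\iint G\,j\cdot\Big(2(w_*-1)H_*\nabla h+w_*\,I'(g)\,\nabla\log w\Big).
\end{align*}

\medskip\noindent\textbf{Step 2.} The term $\mathcal T_0$ is the classical dissipation. We follow the argument of \cite{GS} and, as in \cite{Ji}, keep the derivatives with respect to the center of mass. For $a=1,2,3$, let
\[
B_a=e_a\times z,\qquad \eta_a=B_a\cdot q=(z\times q)_a,\qquad\zeta_a=r^{-3}\eta_a .
\]
Then $j=\sum_a\zeta_aB_a$. Since $\nabla B_a$ is antisymmetric, for every symmetric matrix $S$ we have
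\begin{equation}\label{eq:sym}
\nabla_vj:S=\sum_a\nabla_v\zeta_a\cdot SB_a .
\end{equation}
Furthermore,
\begin{equation}\label{eq:eta}
\nabla_v\eta_a=HB_a+q\times e_a,\qquad\nabla_{v_*}\eta_a=-H_*B_a-q\times e_a .
\end{equation}
Use the coordinates $z$ and $y=(v+v_*)/2$, in which $Gq=2\nabla_zG$. Exchanging $v$ and $v_*$ leaves $G$, $\eta$ and $\zeta$ unchanged and reverses $q$. Therefore
\[
\iint G\,\nabla_v\zeta_a\cdot(q\times e_a)=2\iint\nabla_z\zeta_a\cdot(\nabla_zG\times e_a)=0 .
\]
Here we used that $\nabla_zG\times e_a$ is divergence free, and that $\zeta_a=O(1/r)$ produces no boundary term at $z=0$. Let $\bar\nabla=(\nabla_v,\nabla_{v_*})$. By \eqref{eq:sym}, \eqref{eq:eta} and the same symmetry,
\[
2\mathcal T_0=\iint G\,\bar\nabla\zeta:\bar\nabla\eta=\iint\frac G{r^3}\Big(\frac12|\nabla_y\eta|^2+2|\partial_r\eta|^2+\frac2{r^2}|\nabla_{\mathbb S^2}\eta|^2-\frac6r\,\eta\cdot\partial_r\eta\Big).
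\]
The first three terms in the bracket add up to $|\bar\nabla\eta|^2$.

For fixed $y$ and $r$, the function $G$ is even in $\omega=z/r$, and $\eta=2\omega\times\nabla_{\mathbb S^2}\log G$. Thus
\[
|\eta|^2=4|\nabla_{\mathbb S^2}\log G|^2,\qquad|\nabla_{\mathbb S^2}\eta|^2=4\big(|\nabla_{\mathbb S^2}^2\log G|^2+|\nabla_{\mathbb S^2}\log G|^2\big),
\]
and \eqref{eq:GS} gives $\iint Gr^{-5}|\eta|^2\le\frac4{19}\iint Gr^{-5}|\nabla_{\mathbb S^2}\eta|^2$. We use $6r^{-1}|\eta||\partial_r\eta|\le\frac32|\partial_r\eta|^2+6r^{-2}|\eta|^2$ and $2-\frac{24}{19}>\frac12$. With $\cK:=\iint Gr^{-3}|\bar\nabla\eta|^2$, we conclude that
\begin{equation}\label{eq:coer}
2\mathcal T_0\ge\frac14\cK,\qquad\iint Gr^{-5}|\eta|^2\le\cK .
\end{equation}

\medskip\noindent\textbf{Step 3.} We estimate the quantum terms, using $|w-1|\le C|\eps|g\le Cc_0$. By \eqref{eq:eta}, we have $(H-H_*)B_a=(\nabla_v+\nabla_{v_*})\eta_a$. Also $|\nabla_v\zeta|\le r^{-3}|\bar\nabla\eta|+3r^{-4}|\eta|$. Hence \eqref{eq:sym} and \eqref{eq:coer} give $|\mathcal T_1|\le Cc_0\cK$. We fix $c_0$ so small that $-2\mathcal T_0-2\mathcal T_1\le0$.

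By \eqref{eq:Glaeser}, both $g|H|$ and $g|I'(g)|$ are bounded by $C\|\nabla^2g\|_\infty$. Since $|\nabla\log w|\le C|\eps|g|\nabla h|$, the vector in brackets in $\mathcal T_2$ has length at most $C|\eps|\|\nabla^2g\|_\infty|\nabla h|$. Moreover $|j|^2=r^{-1}Aq\cdot q$ and $G\le Cmm_*$. The Cauchy--Schwarz inequality gives
\[
|\mathcal T_2|\le C|\eps|\,\|\nabla^2g\|_\infty\,D(f)^{1/2}\Big(\iint Gr^{-1}|\nabla h|^2\Big)^{1/2}.
\]
Hardy's inequality $\int g_*r^{-2}\ud v_*\le I(g)$ implies $\int g_*r^{-1}\ud v_*\le(\|g\|_1I(g))^{1/2}$. So $\mathcal T$ is bounded above by $C|\eps|$ times the integrand of \eqref{eq:Fisher}.

\medskip\noindent\textbf{Step 4.} Now let $f$ be the solution in the statement. Put $\varrho=\jv^{-8}$ and $f^\delta=f+\delta\varrho$. For small $\delta>0$, Steps 1--3 apply to $f^\delta$. Since $m(f^\delta)-m(f)=\delta\varrho\,(1+2\eps f+\eps\delta\varrho)$, we have
\[
\partial_tf^\delta=Q(f^\delta)+\delta\mathcal R^\delta,\qquad|\mathcal R^\delta|+|\nabla\mathcal R^\delta|\le C_f\,\varrho,
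\]
with $C_f$ independent of $\delta$. The remainder contributes to $\frac{\mathrm d}{\mathrm dt}I(g^\delta)$ at most
\[
C_f\int\Big(\delta\varrho+\frac{\delta\varrho}{f^\delta}\,\frac{|\nabla f^\delta|^2}{f^\delta}\Big)\ud v .
\]
By \eqref{eq:Glaeser}, $|\nabla f^\delta|^2/f^\delta\le C_f\varrho$. Where $f>0$, we have $\delta\varrho/f^\delta\to0$. Where $f=0$, we have $\nabla f=0$ and thus $|\nabla f^\delta|^2/f^\delta=O(\delta)$. So this contribution tends to zero in $L^1(0,T)$ by dominated convergence.

The same domination shows that $I(g^\delta)\to I(g)$ and $D(f^\delta)\to D(f)$, boundedly in time. This proves \eqref{eq:Fisher}. The entropy identity follows in the same way, since the remainder contributes $O(\delta|\log\delta|)$ to $\frac{\mathrm d}{\mathrm dt}\cH(f^\delta)$.
\end{proof}

\subsection{Moments and decay of the entropy}

Let $f^\circ$ be as in Theorem \ref{thm:Lambda}. Let $C_S$ be the constant in Sobolev's inequality $\|F\|_3\le C_SI(F)$, and put $K_0:=4C_S(2I(f^\circ)+1)$. In this subsection and the next, $f\in C^\infty([0,T];\cS)$ is a non-negative solution with datum $f^\circ$ such that
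\begin{equation}\label{eq:boot}
|\eps|\,\|f(t)\|_\infty\le c_0,\qquad\|f(t)\|_3\le K_0\qquad\text{for }0\le t\le T.
\end{equation}
We assume that $|\eps|$ is below a small universal constant, so that $E=E_{f^\circ}$ exists and $|\eps|E\le c_0$. \emph{All constants may depend on $f^\circ$ and on the indices that appear, but not on $\eps$ or $T$.}

We abbreviate $\cH_t=\cH(f(t)|E)=\cH(f(t))-\cH(E)$. Since $\sigma''=1/m$, this quantity is comparable to $\int(f\log(f/E)-f+E)$. Together with the Csisz\'ar--Kullback inequality and the entropy identity, this gives
\begin{equation}\label{eq:CK}
\cH_0\le C,\qquad\|f(t)-E\|_1^2\le C\cH_t,\qquad\frac{\mathrm d}{\mathrm dt}\cH_t=-D(f).
\end{equation}

The next lemma adapts the classical moment estimate of Carrapatoso, Desvillettes and He \cite{CDH}.

\begin{lemma}[Slow growth of the moments]\label{lem:mom}
For all $\ell\ge2$ we have $M_\ell(t)\le C(1+t)^{1/4}$.
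\end{lemma}

\begin{proof}
Let $\ell\ge5$, $\varphi=\jv^\ell$ and $d=\nabla\varphi-(\nabla\varphi)_*$. Then
\[
M_\ell'=-\frac12\iint A(z)\big(m_*\nabla f-m(\nabla f)_*\big)\cdot d .
\]
We split $A=\chi A+(1-\chi)A$, with $\chi(z)$ smooth and radial, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$.

For $r\le2$ we have $r^{-1}|d|^2\le C\jv^\ell\js^{\ell-4}$. By Cauchy--Schwarz, the first part is at most
\[
C\big(D(f)M_\ell M_{\ell-4}\big)^{1/2}\le D(f)M_\ell+CM_{\ell-4}.
\]

In the second part we integrate by parts. As $A\nabla\chi=0$, it equals $\iint(1-\chi)fm_*(b\cdot d+A:\nabla^2\varphi)$. Convexity of $\varphi$ gives $b\cdot d\le0\le A:\nabla^2\varphi$. Using $\frac9{10}f\le m\le\frac{11}{10}f$ and symmetrizing, we bound this part by
\[
\iint_{|v_*|\le|v|}(1-\chi)\,ff_*\,\Gamma,\qquad\Gamma:=\frac95\,b\cdot d+\frac{11}{10}\,A:\big(\nabla^2\varphi+(\nabla^2\varphi)_*\big).
\]
Since $\Pi(z)v=\Pi(z)v_*$, we have
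\[
A:\nabla^2\varphi=r^{-1}\big(2\ell\jv^{\ell-2}+\ell(\ell-2)\jv^{\ell-4}|\Pi(z)v_*|^2\big).
\]
Let $\kappa>0$ be small. If $\js\le\kappa\jv$, then $\chi=0$, and $b\cdot d$, $A:\nabla^2\varphi$ and $A:(\nabla^2\varphi)_*$ equal $\jv^{\ell-3}$ times $-2\ell+O(\kappa)$, $2\ell+O(\kappa)$ and $O(\kappa)$, respectively. We fix $\kappa=\kappa(\ell)$ such that $\Gamma\le-\ell\jv^{\ell-3}$ in this region. If $\kappa\jv<\js\le\jv$ and $r\ge1$, then
\[
\Gamma\le C\jv^{\ell-2}\le C\jv^{\ell-4}\js^2.
\]
Finally, the mass of $f$ in $\{\js>\kappa\jv\}$ is at most $C\jv^{-2}$. Altogether,
\[
M_\ell'\le D(f)M_\ell-\ell M_{\ell-3}+CM_{\ell-4}\le D(f)M_\ell+C .
\]
By \eqref{eq:CK}, $\int_0^TD(f)\le C$, so $M_\ell(t)\le C(1+t)$ for every $\ell\geq5$. The claim follows by interpolating between the conserved moment $M_2$ and a moment of high order.
\end{proof}

We use the following result from \cite{CDH}. Let $F\ge0$ satisfy the normalization \eqref{eq:norm} and $\int F\log F\le\bar H$, and let $D_0(F)$ be its entropy dissipation for $\eps=0$. Then
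\begin{equation}\label{eq:CDH}
\int F\,\Big|\nabla\log\frac F\cM\Big|^2\jv^{-3}\ud v\le C(\bar H)\,D_0(F)\int F\jv^5\ud v .
\end{equation}
We transfer it to $\eps\neq0$ by applying it to $g$, a device due to Borsoni \cite{Bo}. We then play it against the slow growth of the moments, as in \cite{TV,CDH}.

\begin{proposition}[Entropy dissipation]\label{prop:ent}
For all $\ell\ge2$ and $k\ge3$, we have on $[0,T]$
\[
M_\ell(t)\le C,\qquad\cH_t\le C(1+t)^{-k},\qquad D(f)\ge c\,\cH_t^{1+3/k}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:boot}, $|g-f|\le f/9$. So the mass and the temperature of $g$ lie in $[\frac12,2]$, and its mean velocity has length at most $1$. Let $F$ be obtained from $g$ by the translation, dilation and multiplication which enforce \eqref{eq:norm}. Then $\int F\log F\le\|F\|_2^2\le C$ and $D_0(F)\le CD(f)$.

The function $\frac12|v|^2+3\log\jv$ has Hessian at least $\frac58\Id$. By the Bakry--\'Emery criterion, the measure $\jv^{-3}\cM\ud v$ satisfies a logarithmic Sobolev inequality. Combined with \eqref{eq:CDH}, it gives
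\[
\int\Big(F\log\frac F{\kappa\cM}-F+\kappa\cM\Big)\jv^{-3}\le CM_5D(f),\qquad\kappa:=\frac{\int F\jv^{-3}}{\int\cM\jv^{-3}}.
\]
By \eqref{eq:norm} and Jensen's inequality, $\kappa$ lies between two positive universal constants. Undoing the normalization, we obtain a Maxwellian $N$, with parameters in a universal compact set, such that
\begin{equation}\label{eq:wLSI}
\int\Xi\,\jv^{-3}\le CM_5D(f),\qquad\Xi:=g\log\frac gN-g+N\ge0 .
\end{equation}

For small $|\eps|$ we have $|\eps|N\le\frac12$, and $E':=N/(1-\eps N)$ is an equilibrium. Since $f$ and $E$ have the same mass, momentum and energy, $\cH(f|E')=\cH_t+\cH(E|E')$. Changing variables from $f$ to $g$, we get
\[
\cH_t\le\cH(f|E')=\int_{\R^3}\int_N^g\frac{\log(y/N)}{(1-\eps y)^2}\ud y\ud v\le4\int\Xi .
\]
We have $\Xi\le g^2+Cg\jv^2+N$ and $g^2=g^{3/2}g^{1/2}$. By Cauchy--Schwarz and \eqref{eq:boot}, $\int_{\jv>\rho}\Xi\le C\rho^{-k}M_{2k}$ for all $\rho>0$. With \eqref{eq:wLSI} this gives
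\[
\cH_t\le C\rho^3M_5D(f)+C\rho^{-k}M_{2k}.
\]
Choosing $\rho$ such that the last term equals $\cH_t/2$, we obtain, for $k\ge3$,
\begin{equation}\label{eq:Loj}
D(f)\ge c\,M_{2k}^{-2}\,\cH_t^{1+3/k}.
\end{equation}

By Lemma \ref{lem:mom}, it follows that $\frac{\mathrm d}{\mathrm dt}\cH_t\le-c(1+t)^{-1/2}\cH_t^{1+3/k}$. Hence $\cH_t\le C(1+t)^{-k/6}$, where $k$ is arbitrary. Next, \eqref{eq:CK} and Lemma \ref{lem:mom} give
\[
M_\ell(t)\le C+\|f-E\|_1^{1/2}\big(M_{2\ell}(t)+C\big)^{1/2}\le C .
\]
Inserting this into \eqref{eq:Loj} proves the last claim.
\end{proof}

\subsection{Uniform regularity}

\begin{lemma}\label{lem:reg}
For all $k$ and $N$ we have $\sup_{[0,T]}\|f\|_{k,N}\le C$.
\end{lemma}

\begin{proof}
By \eqref{eq:boot} and Proposition \ref{prop:ent}, $\|f\|_{0,N}^2\le\|f\|_3^{3/2}M_{4N}^{1/2}\le C$ for every $N$. The same holds for $m$, so \eqref{eq:ell} applies to $A*m$.

Fix an integer $k\ge2$ and let $Y:=1+\|f\|_{k+1,-3/2}$. We claim that, for every $N$,
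\begin{equation}\label{eq:Y}
\|f\|_{s,N}+\|m\|_{s,N}\le CY^{s/(k+1)},\qquad0\le s<k+1 .
\end{equation}
For $f$ this is \eqref{eq:interp}. For $m$, choose $s<s'<k+1$. The product estimate in $H^{s'}$ gives $\|m\|_{s',0}\le C(1+|\eps|\|f\|_\infty)\|f\|_{s',0}\le CY^{s'/(k+1)}$, and we apply \eqref{eq:interp} again.

The Fourier transforms of $A$ and $b$ are bounded by $C|\xi|^{-2}$ and $C|\xi|^{-1}$. Hence
\[
\|\nabla^i(A*m)\|_\infty\le C\big(1+\|m\|_{i-1/4,0}\big)\quad(i\ge1),\qquad\|\nabla^i(b*f)\|_\infty\le C\big(1+\|f\|_{i+3/4,0}\big)\quad(i\ge0).
\]
For $|\alpha|\le k$, write $\partial_t\partial^\alpha f=\nabla\cdot\big((A*m)\nabla\partial^\alpha f+\mathcal R_\alpha\big)$. By Leibniz's rule and \eqref{eq:Y},
\begin{align*}
\|\mathcal R_\alpha\|_{0,3/2}&\le C\sum_{i=1}^k\|\nabla^i(A*m)\|_\infty\|f\|_{k+1-i,3/2}+C\sum_{i=0}^k\|\nabla^i(b*f)\|_\infty\|m\|_{k-i,3/2}\\
&\le CY^{(k+3/4)/(k+1)} .
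\end{align*}
Let $\mathcal X=\sum_{|\alpha|\le k}\|\partial^\alpha f\|_2^2$. We test with $\partial^\alpha f$ and use \eqref{eq:ell} to obtain
\[
\mathcal X'\le-cY^2+CY^{1+(k+3/4)/(k+1)}+C\le-\frac c2Y^2+C .
\]
By \eqref{eq:Y}, $\mathcal X\le CY^2$, so $\mathcal X$ stays bounded. As $k$ is arbitrary, the weighted bounds follow from \eqref{eq:interp}.
\end{proof}

\subsection{A new Lyapunov functional}

\begin{proof}[Proof of Theorem \ref{thm:Lambda}]
\textbf{Step 1.} We first prove monotonicity on any interval $[0,T]$ where \eqref{eq:boot} holds. By Lemma \ref{lem:reg} and \eqref{eq:Glaeser}, the quantities $\|\nabla^2g\|_\infty$, $\|g\|_1$ and $I(g)$ are bounded. Proposition \ref{prop:Fisher} thus gives
\[
I(g(t))-I(g(s))\le C|\eps|\int_s^tD(f)^{1/2}.
\]
Given $\theta<\frac12$, choose $k\ge3$ with $1+3/k\le2(1-\theta)$. Since $\cH_t$ is bounded, Proposition \ref{prop:ent} gives $D(f)^{1/2}\ge c\,\cH_t^{1-\theta}$. As long as $\cH_t>0$, we deduce
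\[
-\frac{\mathrm d}{\mathrm dt}\cH_t^\theta=\theta\,\cH_t^{\theta-1}D(f)\ge c\,\theta\,D(f)^{1/2}.
\]
If $\cH_t$ reaches zero, then $f=E$ and $D(f)=0$ from that time on. Hence the functional \eqref{eq:Lambda} is non-increasing on $[0,T]$ for $R=C/(c\theta)$, which depends neither on $\eps$ nor on $T$.

\medskip\noindent\textbf{Step 2.} We now close the argument. For small $|\eps|$, both inequalities in \eqref{eq:boot} are strict at $t=0$. Let $T^*>0$ be the supremum of the times up to which the solution of Lemma \ref{lem:local} can be continued with \eqref{eq:boot}.

Apply Step 1 with $\theta=\frac14$. Since $I(g(0))=\int|\nabla f^\circ|^2/(f^\circ(1+\eps f^\circ)^3)\le2I(f^\circ)$, for $t<T^*$ we have
\[
I(g(t))\le\Lambda(f^\circ)\le2I(f^\circ)+C|\eps| .
\]
Lemma \ref{lem:reg} also gives $\|f(t)\|_\infty\le C$. Neither constant depends on $\eps$ or $T^*$. So we can choose $\eps_0$ such that, for $|\eps|\le\eps_0$ and $t<T^*$,
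\[
|\eps|\,\|f(t)\|_\infty\le\frac{c_0}2,\qquad\|f(t)\|_3\le2C_SI(g(t))\le\frac{K_0}2 .
\]
If $T^*$ were finite, Lemmas \ref{lem:reg} and \ref{lem:local} would extend the solution beyond $T^*$, and \eqref{eq:boot} would persist by continuity. Hence $T^*=\infty$.

Step 1 now applies on $[0,\infty)$ for every $\theta\in(0,\frac12)$. Finally, $\|f(t)-E\|_1$ decays faster than any power of $t$, by \eqref{eq:CK} and Proposition \ref{prop:ent}. Interpolation with Lemma \ref{lem:reg} gives the same decay for every Schwartz seminorm.
\end{proof}

\begin{remark}[The exponent $\frac12$]\label{rem:sharp}
Let $\eps\ne0$ and $\theta>\frac12$. Then no choice of $R$ makes $I(g)+R|\eps|\cH(f|E_f)^\theta$ non-increasing for all data near an equilibrium $E$. Indeed, the variational derivative of $f\mapsto I(g)$ at $E$ is $(1-\eps e^{h_E})^2(6\beta-\beta^2|v-u|^2)$, which is not a collision invariant. By Lemma \ref{lem:kernel} and \eqref{eq:fs}, there is $\varphi\in C_c^\infty$ such that $I(g)$ initially grows at a rate at least $cs$ along the solution starting from $f_s$, for small $s>0$. On the other hand, $\cH(f_s|E_{f_s})$ is of exact order $s^2$ and $D(f_s)=O(s^2)$. So the entropy term decreases only at a rate $O(s^{2\theta})$.
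\end{remark}

\appendix
\section{Local well-posedness}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $c_1=\frac12\inf(1+\eps f^\circ)$. Suppose that $F\in C^\infty([0,T];\cS)$ is non-negative, has the mass of $f^\circ$, and satisfies
\begin{equation}\label{eq:class}
1+\eps F\ge c_1,\qquad\|F\|_{2,4}\le C_1 .
\end{equation}
Consider the linear problem
\begin{equation}\label{eq:lin}
\partial_tf=\nabla\cdot\Big(\big(A*m(F)\big)\nabla f-(b*F)(1+\eps F)f\Big),\qquad f(0)=f^\circ .
\end{equation}
Its coefficients are bounded together with all their derivatives, and \eqref{eq:ell} holds for $A*m(F)$. We solve it in $\cS$ by adding $\nu\Delta f$ and letting $\nu\to0$, the estimates below being uniform in $\nu$. The solution is non-negative and has constant mass.

We have $\jv^2\,(|\cdot|^{-2}*|\psi|)\le C\|\psi\|_1+C\,|\cdot|^{-2}*(\jv^2|\psi|)$. The last convolution is bounded in $L^\infty$ by $C\|\psi\|_{1,4}$, and in $L^6$ by $C\|\psi\|_{0,4}$, by the Sobolev and Hardy--Littlewood--Sobolev inequalities. Therefore
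\begin{equation}\label{eq:prod}
\big\|\jv^2(|\cdot|^{-2}*|\psi|)\,\phi\big\|_2\le C\min\big\{\|\psi\|_{1,4}\|\phi\|_2,\ \|\psi\|_{0,4}\|\phi\|_{H^1}\big\}.
\end{equation}
Note that $|\nabla A|+|b|\le C|z|^{-2}$.

Let $k\ge2$ and $N\ge4$. We apply $\partial^\alpha$ to \eqref{eq:lin}, for $|\alpha|\le k$, and test with $\jv^{2N}\partial^\alpha f$. By \eqref{eq:ell}, the commutator and drift terms in the flux need only be estimated in $\|\cdot\|_{0,N+3/2}$, and \eqref{eq:prod} supplies the additional weight. We obtain
\begin{multline*}
\frac{\mathrm d}{\mathrm dt}\sum_{|\alpha|\le k}\|\partial^\alpha f\|_{0,N}^2\le C\|f\|_{k,N}^2\\
+C\sum_{i=1}^k\Big(\|m(F)\|_{i,4}^2\|f\|_{k+1-i,N}^2+\|F\|_{i,4}^2\|(1+\eps F)f\|_{k+1-i,N}^2\Big).
\end{multline*}

For $k=2$, the right side is at most $C(C_1)\|f\|_{2,N}^2$, since $H^2$ is an algebra. The equation then bounds $\partial_tf$ in $L^2$, so that $\|f(t)-f^\circ\|_\infty\le Ct^{1/4}$ by interpolation. Thus, if $C_1$ is a large multiple of $\|f^\circ\|_{2,4}$ and $T$ is small, $f$ again satisfies \eqref{eq:class}. The time $T$ has the dependence stated in the lemma.

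For $k\ge3$, the tame product estimate bounds the right side by $C(1+\|f\|_{k,N}^2+\|F\|_{k,4}^2)$, where $C$ depends only on norms of $f$ and $F$ of order $k-1$. By induction on $k$ and Gr\"onwall's lemma, the iterates $f^{(n)}$ of the map $F\mapsto f$, starting from $f^{(0)}=f^\circ$, are bounded in $C([0,T];\cS)$ on the same interval.

Finally, we use $\|A*\psi\|_\infty\le C\|\psi\|_{0,4}$ and \eqref{eq:prod} in the equation for the difference $\delta_n=f^{(n+1)}-f^{(n)}$. This gives
\[
\frac{\mathrm d}{\mathrm dt}\|\delta_n\|_{0,4}^2\le C\|\delta_n\|_{0,4}^2+C\|\delta_{n-1}\|_{0,4}^2 .
\]
Hence the iterates converge in $\|\cdot\|_{0,4}$, and by \eqref{eq:interp} in $C([0,T];\cS)$, to a solution of \eqref{eq:main}. The same estimate gives uniqueness, and smoothness in time follows from the equation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDL21} R.~Alonso, V.~Bagland, L.~Desvillettes and B.~Lods, About the use of entropy production for the Landau--Fermi--Dirac equation, \emph{J. Stat. Phys.} 183 (2021).

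\bibitem{ABDL22} R.~Alonso, V.~Bagland, L.~Desvillettes and B.~Lods, About the Landau--Fermi--Dirac equation with moderately soft potentials, \emph{Arch. Ration. Mech. Anal.} 244 (2022).

\bibitem{ABL} R.~Alonso, V.~Bagland and B.~Lods, Long time dynamics for the Landau--Fermi--Dirac equation with hard potentials, \emph{J. Differential Equations} 270 (2021).

\bibitem{Ba} V.~Bagland, Well-posedness for the spatially homogeneous Landau--Fermi--Dirac equation for hard potentials, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 134 (2004).

\bibitem{Bo} T.~Borsoni, Extending Cercignani's conjecture results from Boltzmann to Boltzmann--Fermi--Dirac equation, \emph{J. Stat. Phys.} 191 (2024).

\bibitem{CDH} K.~Carrapatoso, L.~Desvillettes and L.~He, Estimates for the large time behavior of the Landau equation in the Coulomb case, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 381--420.

\bibitem{De} L.~Desvillettes, Some remarks about the link between the Fisher information and Landau or Landau--Fermi--Dirac entropy dissipation, arXiv:2401.02877.

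\bibitem{DH} M.~H.~Duong and Z.~He, Multi-species kinetic models: GENERIC formulation and Fisher information, arXiv:2602.09875.

\bibitem{EV} M.~Escobedo and J.~J.~L.~Vel\'azquez, Finite time blow-up and condensation for the bosonic Nordheim equation, \emph{Invent. Math.} 200 (2015), 761--847.

\bibitem{GGZ} W.~Golding, M.~P.~Gualdani and N.~Zamponi, Existence of smooth solutions to the Landau--Fermi--Dirac equation with Coulomb potential, arXiv:2107.10463.

\bibitem{GH} W.~Golding and C.~Henderson, Global smooth solutions to the inhomogeneous Landau--Fermi--Dirac equation, arXiv:2608.31071.

\bibitem{GS} N.~Guillen and L.~Silvestre, The Landau equation does not blow up, \emph{Acta Math.} 234 (2025), 315--375.

\bibitem{ISV} C.~Imbert, L.~Silvestre and C.~Villani, On the monotonicity of the Fisher information for the Boltzmann equation, arXiv:2409.01183.

\bibitem{Ji} S.~Ji, Dissipation estimates of the Fisher information for the Landau equation, arXiv:2410.09035.

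\bibitem{JWY} J.~Junn\'e, R.~Winter and H.~Yolda\c{s}, On the existence of solutions to the multi-species Landau equation, arXiv:2512.17082.

\bibitem{McK63} H.~P.~McKean, Entropy is the only increasing functional of Kac's one-dimensional caricature of a Maxwellian gas, \emph{Z. Wahrscheinlichkeitstheorie Verw. Gebiete} 2 (1963), 167--172.

\bibitem{McK66} H.~P.~McKean, Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas, \emph{Arch. Ration. Mech. Anal.} 21 (1966), 343--367.

\bibitem{TV} G.~Toscani and C.~Villani, On the trend to equilibrium for some dissipative systems with slowly increasing a priori bounds, \emph{J. Stat. Phys.} 98 (2000), 1279--1309.

\bibitem{Vi00} C.~Villani, Decrease of the Fisher information for solutions of the spatially homogeneous Landau equation with Maxwellian molecules, \emph{Math. Models Methods Appl. Sci.} 10 (2000), 153--161.

\end{thebibliography}

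\end{document}
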